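\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\inj}{\chi'_{\rm inj}}

\begin{document}

\title{Injective edge-coloring by halving the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge coloring of a graph is {\em injective} if no third edge joins two edges of the same color. Using the Lov\'asz Local Lemma, Kostochka, Raspaud and Xu proved that $(\chi-1)\lceil 27\Delta\ln\Delta\rceil$ colors suffice for such a coloring of any graph with maximum degree $\Delta$ and chromatic number $\chi$, where $2\leq\chi\leq\Delta$. We give a short proof of the smaller bound $5\chi\Delta\lceil\log_2\Delta\rceil$. The proof needs only the pigeonhole principle and the recoloring of a single vertex.

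\vspace{0.5cm}
\noindent
{\small{\em Mathematics Subject Classification}: 05C15, 05C35.}\\
{\small{\em Key words and phrases}: injective edge coloring, induced star arboricity, maximum degree.}
\end{abstract}

\section{Introduction}
\subsection{Notation and definitions}

All graphs are finite and simple. We write $[n]=\{1,\ldots,n\}$, and $\Delta(G)$ stands for the maximum degree of $G$. Subgraphs need not be induced.

Two distinct edges of $G$ {\em conflict} if a third edge of $G$ joins an end of one of them to an end of the other. Equivalently, they are at distance exactly $1$ or lie in a common triangle. A coloring of some or all edges of $G$ is {\em injective} if conflicting edges never have the same color. The {\em injective chromatic index} $\inj(G)$ is the least number of colors in an injective coloring of all edges of $G$.

\subsection{Previous results}

This parameter is due to Cardoso, Cerdeira, Cruz and Dominic~\cite{CCCD} and, under the name {\em induced star arboricity}, to Axenovich, D\"orr, Rollin and Ueckerdt~\cite{ADRU}. Ferdjallah, Kerdjoudj and Raspaud~\cite{FKR} showed that $\inj(G)\leq 2(\Delta-1)^2$ when $\Delta(G)=\Delta\geq 3$. For $\Delta\geq 4$, Tian and Wang~\cite{TW} recently lowered this bound by $\Delta-3$. Complete graphs show that the quadratic order is correct in general, but far fewer colors suffice when the chromatic number is small.

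\begin{theorem}[Kostochka, Raspaud and Xu~\cite{KRX}]\label{old}
Every graph $G$ with maximum degree $\Delta$ and chromatic number $\chi$, where $2\leq\chi\leq\Delta$, satisfies
$$\inj(G)\leq(\chi-1)\lceil 27\Delta\ln\Delta\rceil.$$
For bipartite $G$ the bound is $\lceil 27\Delta\ln\Delta\rceil$.
\end{theorem}

The proof in~\cite{KRX} generates the color classes by a random procedure with deletions, bounds the dependencies among the events that an edge is missed, and applies the Lov\'asz Local Lemma. The range $\Delta\leq 40$ is handled separately by the quadratic bound. Bradshaw, Clow and Xu~\cite{BCX} adapted this method, again with the Local Lemma, to prove $\inj(G)=O(k^3\log\Delta)$ for $k$-degenerate graphs.

\subsection{Our results}

The purpose of this note is an elementary proof of Theorem~\ref{old}. It uses no probability, relies on no earlier theorem, and treats all degrees at once. It gives the following stronger statement.

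\begin{theorem}\label{main}
Every graph $G$ with maximum degree $\Delta\geq 2$ and chromatic number $\chi$ satisfies
$$\inj(G)\leq 5\chi\Delta\lceil\log_2\Delta\rceil.$$
\end{theorem}

To recover Theorem~\ref{old}, note that $\lceil\log_2\Delta\rceil<2.5\ln\Delta$. This is clear for $\Delta=2$, and for $\Delta\geq 3$ it follows from $1<\ln\Delta$ and $\log_2\Delta<1.5\ln\Delta$. Since $\chi\leq 2(\chi-1)$, the bound of Theorem~\ref{main} is less than $25(\chi-1)\Delta\ln\Delta$.

Stopping the same argument early improves the order of magnitude when $\chi$ is close to $\Delta$.

\begin{prop}\label{early}
Under the hypotheses of Theorem~\ref{old},
$$\inj(G)\leq 5\chi\Delta\lceil\log_2(\Delta/\chi)\rceil+2\chi\Delta.$$
\end{prop}

Thus $\inj(G)=o(\Delta^2)$ whenever $\chi=o(\Delta)$. Theorem~\ref{old} gives this only for $\chi=o(\Delta/\ln\Delta)$.

Two ingredients of the proof are borrowed. Our color classes have the same shape as those in~\cite{KRX}: they are star forests with independent centers and with all leaves in one class of a fixed proper coloring. The device of minimizing the number of monochromatic pairs and then recoloring one vertex goes back to Lov\'asz~\cite{Lo}; its use here was suggested by the results on majority colorings of digraphs in~\cite{GKP,KS}. What we add is that one such minimization halves the maximum degree of the uncolored subgraph, provided that either end of an edge may serve as its center.

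Section~2 contains the proofs, and Section~3 a few remarks.

\section{Graphs with given maximum degree and chromatic number}

Throughout this section, $G$ is a graph with maximum degree $\Delta\geq 2$ and chromatic number $\chi$. Neighbors and conflicts are always taken in $G$.

\subsection{Proof of Theorem~\ref{main}}

\begin{lemma}\label{half}
Let $d>0$ be real, and let $H$ be a subgraph of $G$ with $\Delta(H)\leq d$. Then some of the edges of $H$ can be colored injectively with $5\chi\Delta$ colors so that every vertex is incident with fewer than $d/2$ uncolored edges of $H$.
\end{lemma}

\noindent{\bf Proof.}
An {\em $H$-path} is an ordered triple $(x,y,z)$ of distinct vertices with $xy\in E(H)$ and $yz\in E(G)$; its {\em ends} are $x$ and $z$. Given a vertex coloring, call an $H$-path {\em bad} if its ends have the same color. Among the proper colorings $f:V(G)\to[5\Delta]$, which exist since $5\Delta>\Delta$, choose one with the fewest bad $H$-paths. We claim that
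\begin{equation}\label{few}
\mbox{\em every vertex $v$ is an end of fewer than $d/2$ bad $H$-paths.}
\end{equation}

Indeed, $v$ is the first vertex of at most $d(\Delta-1)$ $H$-paths and the last vertex of at most $\Delta d$ of them. So it is an end of fewer than $2d\Delta$ $H$-paths. At least $4\Delta$ colors are absent from the neighbors of $v$, and one of these colors occurs at the other end of fewer than $2d\Delta/(4\Delta)=d/2$ of these paths. Giving $v$ this color keeps the coloring proper and affects only the $H$-paths having $v$ as an end. If~\eqref{few} failed for $v$, this would reduce the number of bad $H$-paths, contrary to the choice of $f$.

\medskip
Now fix a proper coloring $g:V(G)\to[\chi]$. Whenever the ends of an edge of $H$ can be named $x$ and $y$ so that
\begin{equation}\label{only}
\mbox{\em $x$ is the only neighbor of $y$ whose color under $f$ is $f(x)$,}
\end{equation}
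fix one such naming and give the edge the color $(f(x),g(y))\in[5\Delta]\times[\chi]$.

Let $xy$ and $x'y'$, named in this way, be two edges of the same color. As $f$ and $g$ are proper, neither $xx'$ nor $yy'$ is an edge of $G$. If $x'y$ or $xy'$ is an edge, then~\eqref{only} forces $x=x'$, so that edge is $xy$ or $x'y'$ itself. Hence no third edge joins $xy$ to $x'y'$, and the coloring is injective.

Finally, let $x$ be any vertex. If an edge $xy$ of $H$ is uncolored, then~\eqref{only} fails, so there is a bad $H$-path $(x,y,z)$. Different edges at $x$ give different paths. By~\eqref{few}, there are fewer than $d/2$ such edges.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem~\ref{main}.}
Let $H_0=G$. For $i=1,2,\ldots$, apply Lemma~\ref{half} to $H_{i-1}$ with $d=\Delta/2^{i-1}$, using $5\chi\Delta$ new colors. Let $H_i$ be the spanning subgraph formed by the edges still uncolored, so that $\Delta(H_i)<\Delta/2^i$. For $t=\lceil\log_2\Delta\rceil$ we get $\Delta(H_t)<1$. Thus all edges are colored after $t$ rounds, with at most $5\chi\Delta t$ colors.\hfill$\Box$

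\subsection{Proof of Proposition~\ref{early}}

Perform only $s=\lceil\log_2(\Delta/\chi)\rceil\geq 0$ of these rounds, so that $\Delta(H_s)\leq\chi$. An edge conflicting with $xy$ contains one of the at most $2(\Delta-1)$ vertices outside $\{x,y\}$ that are adjacent to $x$ or $y$. Hence each edge of $H_s$ conflicts with fewer than $2\chi\Delta$ edges of $H_s$, and we can color $E(H_s)$ greedily with $2\chi\Delta$ new colors.\hfill$\Box$

\section{Concluding remarks}

1. The proof of Lemma~\ref{half} needs only that recoloring a single vertex cannot improve $f$. An $n$-vertex graph has at most $n\Delta^2$ $H$-paths, so such an $f$ is reached from any proper coloring in at most $n\Delta^2$ recolorings. Once a proper $\chi$-coloring of $G$ is given, this is a deterministic polynomial-time algorithm for Theorem~\ref{main}.

\medskip\noindent
2. If the vertices with the same color under $f$ transmit simultaneously in a radio network, then~\eqref{only} says that $y$ hears $x$. The closely related problem of scheduling transmissions so that every vertex hears each of its neighbors was studied by Alon, Bar-Noy, Linial and Peleg~\cite{ABLP}.

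\medskip\noindent
3. In our proof the logarithm is simply the number of halvings. Whether it can be removed, even for bipartite graphs, is listed as open in~\cite{BCX}, and the argument above does not decide this.

\begin{thebibliography}{99}

\bibitem{ABLP} N. Alon, A. Bar-Noy, N. Linial and D. Peleg, Single round simulation on radio networks, {\em J. Algorithms} 13 (1992), 188--210.

\bibitem{ADRU} M. Axenovich, P. D\"orr, J. Rollin and T. Ueckerdt, Induced and weak induced arboricities, {\em Discrete Math.} 342 (2019), 511--519.

\bibitem{BCX} P. Bradshaw, A. Clow and J. Xu, Injective edge colorings of degenerate graphs and the oriented chromatic number, arXiv:2308.15654.

\bibitem{CCCD} D. M. Cardoso, J. O. Cerdeira, J. P. Cruz and C. Dominic, Injective edge chromatic index of a graph, arXiv:1510.02626.

\bibitem{FKR} B. Ferdjallah, S. Kerdjoudj and A. Raspaud, Injective edge-coloring of sparse graphs, arXiv:1907.09838.

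\bibitem{GKP} A. Gir\~ao, T. Kittipassorn and K. Popielarz, Generalised majority colourings of digraphs, arXiv:1701.03780.

\bibitem{KS} F. Knox and R. \v{S}\'amal, Linear bound for majority colourings of digraphs, arXiv:1701.05715.

\bibitem{KRX} A. Kostochka, A. Raspaud and J. Xu, Injective edge-coloring of graphs with given maximum degree, arXiv:2010.00429.

\bibitem{Lo} L. Lov\'asz, On decomposition of graphs, {\em Studia Sci. Math. Hungar.} 1 (1966), 237--238.

\bibitem{TW} L. Tian and R. Wang, Injective edge coloring of graphs with bounded maximum degree, arXiv:2610.04891.

\end{thebibliography}

\end{document}
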